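# Positive conjugacy classes in classical Weyl groups

Claude

*Autonomous unpublished manuscript*

## 1

Throughout, $W$ is an irreducible Weyl group with simple reflections $S$ and length function $w\mapsto|w|$. In types $B$ and $D$ we decide positivity, in the sense of Lusztig [L1], for almost all elliptic classes with a given number of cycles. We also settle three questions raised in [L1].

Put $q=v^2$ and let $H$ be the Iwahori–Hecke algebra over $\mathbf Q(v)$, with $(T_s+1)(T_s-q)=0$. For $E\in\operatorname{Irr}W$ let $E_v$ be the associated $H$-module. If $w$ has minimal length in its class $C$, then
$$N^w=\sum_E\operatorname{tr}(T_w,E_v)^2\in\mathbf Z[q]$$
depends only on $C$, and its coefficients of $q^i$ and $q^{2|w|-i}$ are equal [L1, 2(f)]. A class $C\ne\{1\}$ is *positive* if $N^w\in\mathbf N[q]$.

Lusztig proved that regular elliptic classes are positive, and he found all positive classes of exceptional type by computer. Listing them in types $B,D$ is Problem (d) of [L2]. Our first result was expected in [L1, §4]; its type $A$ case is stated in [L2].

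**(a)** *Every positive class is elliptic.*

The elliptic classes $C_\lambda$ of type $B_n$ or $D_n$ are indexed by the lengths $\lambda=(e_1\le\dots\le e_k)$ of their negative cycles. Here $\sum e_i=n$, and $k$ is even in type $D$. Put $m_j=e_1+\dots+e_j$.

An index $j\ge2$ is a *break* if $e_j\not\equiv e_{j-1}\pmod 2$. A *violation* at a break $j$ is a sequence $\epsilon_j,\dots,\epsilon_k\in\{0,\pm1\}$ such that
$$\Big|\sum_{i\ge j}\epsilon_ie_i\Big|\le m_{j-1},\qquad \Big(\sum_{i\ge j}\epsilon_ie_i,\ \sum_{i\ge j}\epsilon_i\Big)\not\equiv(0,0)\pmod 2 .$$
We call $\lambda$ *admissible* if it has no violation, for example if all its parts have the same parity. We call $\lambda$ *$c$-generic* if $|\sum a_ie_i|>c$ for every nonzero integer vector $(a_i)$ with all $|a_i|\le c$. For fixed $k$ and $c$, this excludes only a proportion $O(1/n)$ of the partitions of $n$ with $k$ parts. The main result is:

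**(b)** *For each $k$ there is a constant $c$ such that, for every $c$-generic $\lambda$ with $k$ parts, the class $C_\lambda$ of type $B$ or $D$ is positive if and only if $\lambda$ is admissible.*

The next statement needs no genericity. It covers all regular elliptic classes of types $B,D$, which have $\lambda=(e,\dots,e)$ or $(1,e,\dots,e)$.

**(c)** *If for each $j\ge2$ either $e_j=e_{j-1}$ or $e_j>m_{j-1}$, then $C_\lambda$ is positive.*

It is suggested in [L1, §4] that the class of cycle type $(4)(8)\cdots(4k)$ in type $B$, that is $\lambda=(2,4,\dots,2k)$, might be positive. This is true for $k\le3$ but false in general.

**(d)** *For this class and $k\ge38$, the coefficient of $q^{20k-50}$ in $N^w$ is $-2$.*

Finally, [L1, §7] conjectures that for a positive class the even cohomology of the Deligne–Lusztig variety $X_w$ is disjoint from the dual of its odd cohomology.

**(e)** *This conjecture, and its variant without duals, fail for $\lambda=(2,4,6)$ in type $B_{12}$, and for infinitely many positive classes in each of the types $B$ and $D$.*

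The proofs of (a), (b), (c), (d), (e) are completed in §§3, 6, 4, 8, 9 respectively. We do not obtain a complete list of the positive classes with non-generic $\lambda$.

## 2

Let $\delta=1$ in type $B$ and $\delta=0$ in type $D$. A *site* is a pair $(x,\sigma)\in\mathbf Z\times\{\pm1\}$, and $x$ is its *position*. We identify a pair of partitions $(\alpha;\alpha')$ with the configuration of beads at the sites $(\alpha_i-i+\delta,1)$ and $(\alpha'_i-i,-1)$, $i\ge1$. Let $\Omega$ be the configuration of $(\emptyset;\emptyset)$.

Let $\mathcal F$ be the $\mathbf Q(v)$-space having the configurations as an orthonormal basis for a bilinear form $(\,,)$. It is graded by $|\alpha|+|\alpha'|$. We regard a configuration as a tensor product of two semi-infinite wedges, written in decreasing order.

For $a\ne0$ let $L_{a,r}$ be the operator on $\mathcal F$ obtained by the Leibniz rule from
$$(x,\sigma)\mapsto\sigma^rq^{rx}(x+a,\sigma).$$
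The same definition applies to $a=0$, $r>0$, after summing a geometric series in $q^{-1}$. Then $L_{0,r}\Omega=\gamma_r\Omega$, where $\gamma_r=\delta$ for odd $r$ and $\gamma_r=(q^{r\delta}+1)/(q^r-1)$ for even $r$. Each $\gamma_r$ is an even function of $q$. Composing the maps on sites gives
$$[L_{a,r},L_{b,s}]=(q^{rb}-q^{sa})L_{a+b,r+s}\qquad(a+b\ne0\text{ or }r+s>0).\tag{a}$$
The transpose of $L_{a,r}$ is $L_{a,r}^t=q^{-ra}L_{-a,r}$. (These are two-component versions of operators used in [OP]. Vertex operators were applied to Hecke algebra traces of type $A$ in [JL].) We set
$$A_e=L_{e,1},\qquad \psi_\lambda=A_{e_k}\cdots A_{e_1}\Omega,\qquad N_\lambda=(\psi_\lambda,\psi_\lambda).$$

In the Hecke algebra of type $B_n$ with $(T_0+1)(T_0-q^\delta)=0$, consider
$$\prod_{j=1}^k\big(T_{m_{j-1}}\cdots T_1T_0T_1\cdots T_{m_j-1}\big).$$
This is $T_w$ for an element $w$ of minimal length in $C_\lambda$ [GP, §3.4]. In type $D$ we view $H$ as the usual subalgebra.

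The Murnaghan–Nakayama rule of [HR] (see also [GP, Ch. 10]) reads as follows in our normalization. The trace of this element on $(\alpha;\alpha')$ is a sum over the ways of building $(\alpha;\alpha')$ by successively adding connected rim hooks of sizes $e_1,\dots,e_k$. If the $j$-th hook has $h$ rows and smallest content $y$, it contributes the factor $(-1)^{h-1}q^{m_j-1+y}$, multiplied by $q^\delta$ if it lies in $\alpha$ and by $-1$ if it lies in $\alpha'$.

Adding a rim hook amounts to moving a bead. Hence:

**(b)** *In type $B$ we have $\sum_E\operatorname{tr}(T_w,E_v)E=q^{m_1+\dots+m_k}\psi_\lambda$. In type $D$ the left side is half the restriction of the right side. In both cases*
$$N^w=2^{\delta-1}q^{2(m_1+\dots+m_k)}N_\lambda.$$

In type $D$ we have used that $C_\lambda$ is stable under the diagram involution, so that the two constituents of $(\alpha;\alpha)$ give equal traces.

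An *assignment* is a map $f$ from $\{1,\dots,k\}$ to the beads of $\Omega$. At step $j$ the bead $f(j)$ moves up by $e_j$. The *depth* $z(b)\ge0$ of a bead $b$ is minus its initial position.

For a set partition $\beta$ of $\{1,\dots,k\}$, let $\tau(\beta)$ be the sum of $e_i$ over the pairs $i<j$ lying in a common block. Let $\beta(f)$ be the partition into fibres of $f$. The sum of the starting positions of the $k$ steps is the *weight*
$$\omega(f)=\tau(\beta(f))-\sum_jz(f(j)).\tag{c}$$

By the Leibniz rule, $\psi_\lambda$ is a sum over assignments. The term of $f$ is zero if two beads end at the same site. Otherwise it is $\pm q^{\omega(f)}$ times the final configuration. The sign is the product of the signs $\sigma$ of $f(1),\dots,f(k)$ and the sign of the permutation which reorders the beads.

A *path* is an assignment in which no two beads ever share a site. Applying the operators one at a time, we see that $\psi_\lambda$ is also the sum over paths alone. The *loss* $d(f)$ is the maximum of $\omega$ minus $\omega(f)$.

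## 3

We prove 1(a). In exceptional types it is part of the computation in [L1, §4], so we assume that $W$ is classical.

First let $w'$ be elliptic, and of minimal length in its class, in an irreducible classical Weyl group. We find an integer $a\geq 1$ and a virtual representation $\Theta$ such that
$$\sum_F\operatorname{tr}(T_{w'},F_v)F=q^{|w'|}\big(1-q^{-a}\Theta+\text{lower powers of }q\big).\tag{a}$$

*Type $A$.* Here $w'$ is a Coxeter element. Its trace on the $i$-th exterior power of the reflection representation is $(-1)^iq^{|w'|-i}$, and its other traces vanish [GP, Ch. 10]. So $a=1$ and $\Theta$ is the reflection representation.

*Type $D_m$, $m\ge4$.* We count assignments up to the symmetry $\sigma\mapsto-\sigma$. A constant assignment of depth $z$ has loss $k(z-1)$, and for $z=2$ it gives $-(m-1,1;\emptyset)$.

An assignment onto the two beads of depth $1$, with fibres $I,I'$, gives $(-1)^{\#I}(\sum_Ie_i;\sum_{I'}e_i)$. Its loss is
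$$\sum_{i\in I,\,j\in I'}\min(e_i,e_j)\ge\#I\,\#I'\,e_1.$$
Any other nonconstant assignment has a strictly greater loss than one of these.

If $e_1=1$ we get $a=k-1$, and $\Theta$ is a sum of representations $(m-e;e)$, one of which has $e=1$. If $e_1\ge2$ we get $a=k$, and $\Theta$ is $(m-1,1;\emptyset)$, plus $(m-2;2)$ when $k=e_1=2$. In both cases $\Theta$ is an actual representation with a nonzero $D_{m-1}$-invariant vector.

*Type $B_m$, $m\ge2$.* Only one bead has depth $0$. By 2(c) the smallest nonzero loss is $a=k$. It is attained by the two constant assignments of depth $1$. Any other assignment attaining it gives one step to a bead of depth $1$ and all other steps to the bead of depth $0$.

Let $M_e$ be the permutation representation on the $e$-element subsets of $\{1,\dots,m\}$. By the Jacobi–Trudi identity,
$$\Theta=(m-1,1;\emptyset)-(-1)^k(\emptyset;m)+\sum_e\big((m-e;e)-M_e+M_{e-1}\big).$$
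Here $e$ runs over some family of integers in $[1,m-1]$, which is empty if $k=1$. Thus $\Theta$ is an actual representation when $k=1$.

For $0\le r\le m$, the $B_{m-r}$-invariants have the following dimensions:

- $\min(r,m-1)$ in $(m-1,1;\emptyset)$;
- $1$ in $(\emptyset;m)$ if $r=m$, and $0$ otherwise;
- $\binom re$ in $(m-e;e)$;
- $\sum_{i=e-m+r}^e\binom ri$ in $M_e$.

Each summand indexed by $e$ therefore contributes $\binom r{e-1-m+r}\ge0$. Hence:

**(b)** *The virtual dimension of $\Theta^{B_{m-r}}$ is nonnegative for all $r$, and positive for $r=1$.*

Now let $C\ne\{1\}$ be a non-elliptic class of $W$. An element $w$ of minimal length in $C$ is elliptic and of minimal length in a parabolic subgroup $W_J$, where $\emptyset\ne J\ne S$ [GP, §§3.1–3.2].

Multiply the expansions (a) over the components of $W_J$. Let $a$ now be the smallest exponent that occurs, and let $\Theta$ be the sum of the virtual representations from the components attaining it. The coefficient of $q^{2|w|-a}$ in $N^w$ is
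$$-2\langle\operatorname{Ind}_{W_J}^W\Theta,\operatorname{Ind}_{W_J}^W1\rangle=-2\sum_{x\in W_J\backslash W/W_J}\dim\Theta^{W_J\cap xW_Jx^{-1}}.$$

All these dimensions are nonnegative. This is clear unless a component $B_m$ with $k\ge2$ contributes to $\Theta$. In that case $a\ge2$, so $W_J$ has no component of type $A$ and equals $B_m$. Each intersection is then conjugate in $W_J$ to some $B_{m-r}$, and (b) applies.

Finally, take for $x$ an element of $S-J$ joined to a contributing component. The intersection is generated by the elements of $J$ which commute with $x$. Within that component it is a proper parabolic subgroup in type $A$, and it is $B_{m-1}$ or $D_{m-1}$ in the other types. The corresponding dimension is positive, so $N^w$ has a negative coefficient. This proves 1(a).

## 4

From now on $W$ has type $B$ or $D$. Specialize $q$ to $\zeta\in\mathbf C$ with $|\zeta|=1$, and use the Hermitian form for which the configurations are orthonormal. The adjoint of $A_e$ is $A_e^*=\zeta^eL_{-e,-1}$.

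**(a)** *We have $\|\psi_\lambda(\zeta)\|^2\ge N_\lambda(1)$. The inequality is strict if $A_{e_j}^*A_{e_{j-1}}\cdots A_{e_1}\Omega\ne0$ for some $j$ with $e_j>e_{j-1}$.*

The operator $[A_e^*,A_e]$ is diagonal. Its entry is the number of beads which can move up by $e$ minus the number which can move down by $e$. Each sign $\sigma$ and each residue class modulo $e$ contributes $1$, so $[A_e^*,A_e]=2e$. It follows that
$$\|A_e^p\psi\|^2=\sum_{i=0}^p\binom pi^2(p-i)!\,(2e)^{p-i}\,\|(A_e^*)^i\psi\|^2\ge p!\,(2e)^p\|\psi\|^2,$$
with equality for $p\geq1$ only if $A_e^*\psi=0$. Apply this to each distinct part $e$ of $\lambda$, with $p$ its multiplicity. The product of the numbers $p!(2e)^p$ is the centralizer order in $B_n$, which is $N_\lambda(1)$. This proves (a).

Taking $\zeta=-1$ gives $N_\lambda(-1)\ge N_\lambda(1)$. So the coefficients of the odd powers of $q$ in $N_\lambda$ have sum at most $0$, and we obtain:

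**(b)** *If $C_\lambda$ is positive, then $N_\lambda$ is an even function of $q$.*

We now prove 1(c). It suffices to show that paths with the same final configuration $E$ have the same weight, for then $N_\lambda$ is a sum of squares of monomials with integer coefficients.

Let the largest part $e$ occur $p$ times, and let $E'$ be the configuration before these $p$ steps. Since $E'$ has degree less than $e$, none of its beads can move down by $e$. Thus $E'$ is recovered from $E$ by sliding all beads down, in steps of $e$, as far as possible.

If the last $p$ steps start at $x_1,\dots,x_p$, they increase the sum of the squares of the positions by $2e\sum x_i+pe^2$. So $E$ also determines $\sum x_i$. We conclude by induction on the number of distinct parts.

## 5

In this section we determine, for generic $\lambda$, when $N_\lambda$ is even.

Let $U$ be the enveloping algebra of the abstract Lie algebra with basis $L_{a,r}$ ($a\in\mathbf Z$, $r\ge1$) and bracket 2(a). It acts on $\mathcal F$. The element $L_{a,r}$ has *degree* $a$, *slope* $a/r$ and *type* $(a,r)\bmod2$.

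A word is *ordered* if its slopes weakly decrease from left to right. Factors of equal slope commute, and up to such commutations the ordered words form a basis of $U$. (Ordering by slope is familiar from [BS].)

We *straighten* a word by repeatedly applying 2(a) to two adjacent factors which are out of order. In one resulting term the factors are swapped. In the other they are merged, with a coefficient which is positive for real $q>1$.

Let $\mathcal J_m$ be the left ideal generated by the homogeneous elements of degree less than $-m$. It kills the degree $m$ part of $\mathcal F$, and $\mathcal J_{m+e}A_e\subset\mathcal J_m$. It is spanned by the ordered words whose negative degrees add up to less than $-m$. In an ordered word of degree $0$ outside $\mathcal J_m$, every factor therefore has $|a|\le m$.

Put $\tilde L_{a,r}=vL_{a,r}$ for odd $a$ and $\tilde L_{a,r}=L_{a,r}$ for even $a$. Let $\mathcal A=\mathbf Z[q^2,q^{-2}]$. For fixed $e$, formula 2(a) shows that the $\tilde L_{a,r}$ of types $0$ and $(e,1)$ span a Lie algebra over $\mathcal A$. Moreover $A_e^tuA_e$ is an even power of $q$ times $\tilde L_{-e,1}u\tilde L_{e,1}$. Hence:

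**(a)** *Suppose that $e_j\equiv\dots\equiv e_l\pmod2$ and that $u$ is a word in the $\tilde L_{a,r}$ of type $0$. Then $A^t_{e_j}\cdots A^t_{e_l}uA_{e_l}\cdots A_{e_j}$ straightens to an $\mathcal A$-combination of ordered words in the $\tilde L_{a,r}$ of types $0$ and $(e_j,1)$.*

Let
$$Y_j=A^t_{e_j}\cdots A^t_{e_k}A_{e_k}\cdots A_{e_j},$$
so that $N_\lambda=(Y_1\Omega,\Omega)$. We straighten $Y_j$ as $j$ runs through the breaks in decreasing order, and finally for $j=1$. At stage $j$ we discard the words in $\mathcal J_{m_{j-1}}$.

Every factor of a surviving word comes from merging some of the letters $L_{\pm e_i,1}$ with $i\ge j$. It has $a=\sum\epsilon_ie_i$, $r\equiv\sum\epsilon_i\pmod 2$ and $|a|\le m_{j-1}$. If $j>1$ and its type is nonzero, it gives a violation at $j$.

So if $\lambda$ is admissible, (a) applies at every stage. At the last stage only factors $L_{0,r}$ survive, and the $\gamma_r$ are even. We have proved:

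**(b)** *If $\lambda$ is admissible, then $N_\lambda$ is even.*

For the rest of this section we assume that distinct subsets of $\{1,\dots,k\}$ give distinct sums of the $e_i$.

**(c)** *If $\lambda$ is not admissible but all its proper subsequences are, then $N_\lambda(-q)>N_\lambda(q)$ for real $q>1$.*

A violation at any $j'$ has $\epsilon_i\ne0$ for all $i>j'$, since otherwise we could delete $e_i$. Let $j$ be the largest break with a violation. A violation at $j$ also has $\epsilon_j\ne0$. Otherwise either $j+1$ would be a break with a violation, or we could delete $e_j$.

Put $r=k-j+1$, $m=m_{j-1}$ and $\psi=A_{e_{j-1}}\cdots A_{e_1}\Omega$. We have just seen that
$$(e_j+\dots+e_k,\ r)\not\equiv(0,0)\pmod2.$$

Consider the words surviving at stage $j$. They have coefficients in $\mathcal A$, by (a).

Suppose first that all factors of such a word have type $0$. In any factor derived from it at a later stage, the letters with indices $\ge j$ have total type $0$. By the last display they cannot give $\epsilon_i\ne0$ for all $i\ge j$, so the factor cannot give a violation. As in (b), the word contributes an even function to $N_\lambda$.

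A factor of nonzero type contains exactly one of the letters $L_{\pm e_i,1}$ for each $i\ge j$. The whole word has type $0$, so there is a second such factor, which contains all the remaining letters. The word is thus $\tilde L_{g,r}\tilde L_{-g,r}$, where $0<g<m$ (the subset sums being distinct) and $(g,r)\equiv(e_j,1)$. This is an even power of $q$ times $L_{-g,r}^tL_{-g,r}$. Therefore
$$N_\lambda=N'+\sum_gb_g\,(L_{-g,r}\psi,L_{-g,r}\psi),$$
where $N'$ and the $b_g$ are even, and $b_g\ge0$ for $q>1$.

We claim that some $b_g$ is positive for $q>1$. Coefficients in the ordered basis do not depend on the order of straightening, and all contributions are positive. So it suffices to reach some $L_{g,r}L_{-g,r}$ with $0<g\le m$ from $Y_j$ by one sequence of swaps and merges.

Choose a violation at $j$. Colour the letters $L_{\epsilon_ie_i,1}$ red and the others blue. The two colours have degrees $g$ and $-g$ in some order, with $0<g\le m$. Merge adjacent out-of-order factors if they have the same colour, and swap them otherwise. At the end each colour is divided into consecutive segments of weakly decreasing slope.

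If $r=1$ we are done. If $r>1$ then $e_j>m\geq g$, since $(1,0,\dots,0)$ is not a violation. For a proper initial segment of a colour, either it has only negative letters, or its complement has only positive letters. In both cases its slope is less than the slope $\pm g/r$ of the whole colour. So each colour ends as a single factor, which proves the claim.

If $b_g\ne0$ then $g>m-e_1$. This is clear for $j=2$, and for $j>2$ we could otherwise delete $e_1$. Hence, when $L_{-g,r}$ is commuted through $A_{e_{j-1}},\dots,A_{e_1}$, only the iterated commutator survives, for reasons of degree. So $L_{-g,r}\psi$ is $L_{m-g,k}\Omega$ times a product of binomials $q^u-q^{u'}$ with $u>u'$.

The first binomial is $q^{re_{j-1}}-q^{-g}$, whose exponents have different parities. Replacing $q$ by $-q$ strictly increases its absolute value and does not decrease that of the others. Since $(L_{m-g,k}\Omega,L_{m-g,k}\Omega)$ is a nonempty sum of even powers of $q$, (c) follows.

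Next we expand $N_\lambda$ in connected parts, as is done for the correlators in [OP]:
$$N_\lambda=\sum_\pi\prod_{I\in\pi}\kappa_I\,\gamma_{2\#I}.\tag{d}$$
Here $\pi$ runs over the set partitions of $\{1,\dots,k\}$. The Laurent polynomial $\kappa_I$ depends only on the subsequence $\lambda_I=(e_i)_{i\in I}$. Its exponents have the form $\sum a_ie_i$, with integers $a_i$ bounded in terms of $k$. For singletons, $\kappa_{\{i\}}=1-q^{-2e_i}$.

To prove (d), let $\eta$ be the linear form on $U$ which sends $L_{0,r}$ to $\gamma_r$ and all other ordered words to $0$. Its convolution exponential sends a word to the sum, over all partitions into subwords, of the products of the values of $\eta$. This agrees with $u\mapsto(u\Omega,\Omega)$ on ordered words, hence on all of $U$.

A subword of $Y_1$ has degree $0$ only if it consists of the letters $L_{\pm e_i,1}$, $i\in I$, for some $I$. This gives (d), and the stated properties of $\kappa_I$ follow by straightening.

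**(e)** *If $c$ is large in terms of $k$, and $\lambda$ is $c$-generic and not admissible, then $N_\lambda$ is not even.*

Let $t\geq2$ be the least length of a non-admissible subsequence. By (b), (d) and induction, $\kappa_I$ is even for $\#I<t$. For $\#I=t$ we therefore have
$$(\kappa_I(-q)-\kappa_I(q))\gamma_{2t}=N_{\lambda_I}(-q)-N_{\lambda_I}(q).$$
For $q>1$ this is nonnegative by (b) and (c), and it is positive for at least one $I$. With a new variable $u$, set
$$G(q,u)=\sum_\pi\Big(\prod_{I\in\pi}\kappa_I(-q)-\prod_{I\in\pi}\kappa_I(q)\Big)\prod_{I\in\pi}\gamma_{2\#I}(u).$$

Each $\gamma_{2r}(u)$ has a simple pole at $u=1$, with positive residue. A nonzero term has at most $k-t+1$ blocks. Equality holds only when there is one block of size $t$ and the rest are singletons. For $q>1$ these terms cannot cancel, so $G\ne0$.

After multiplication by $\prod_{r\le k}(u^{2r}-1)^k$, the function $G$ takes the form $\sum_hq^hG_h(u)$. The $G_h$ are polynomials of degree bounded in terms of $k$, while distinct exponents $h$ differ by more than $c$. Hence $G(q,q)=N_\lambda(-q)-N_\lambda(q)$ is nonzero. This proves (e).

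## 6

In this section $\lambda$ is $c$-generic, with $c$ large in terms of $k$. Implied constants depend only on $k$.

**(a)** *Every even power of $q$ has a nonnegative coefficient in $N_\lambda$.*

Statement 1(b) follows from this. If $\lambda$ is admissible, use (a) and 5(b). If it is not, use 5(e) and 4(b).

By 2(b) and the symmetry of $N^w$, the coefficients of $N_\lambda$ are symmetric about the exponent $-n-k(1-\delta)$. So it suffices to consider $q^{2h}$ with $2h\ge-n-k$.

Its coefficient is a signed count of the pairs of paths $(f,f')$ with the same final configuration and with $\omega(f)+\omega(f')=2h$. The pairs with $f=f'$ contribute the number $p(h)$ of paths of weight $h$. We shall see that they outnumber all the others.

For a block $I$ put $\mu_I=\min_{i\in I}e_i$. For a set partition $\beta$, let $V(\beta,\Delta)$ be the product of the numbers $\min(\mu_I,\Delta)$, $I\in\beta$, with one largest factor omitted.

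**(b)** *If $\beta$ has at least two blocks and $\Delta=\tau(\beta)-h>c$, then $p(h)\gg V(\beta,\Delta)$.*

We first modify $\beta$, always keeping $\Delta=\tau(\beta)-h$. Let $I,I'$ be the blocks with the second largest and the largest $\mu$. Move all elements of $I$ except its smallest into $I'$. This decreases neither $\tau$ nor $V$, so we may assume that $\beta$ has a singleton block.

Put $S_0=\sum\mu_I$ and $S_1=\sum\#I\,\mu_I$. If $\Delta>S_1-S_0/3$, split the smallest element off every non-singleton block. This lowers $\tau$ by $S_1-S_0$. The new $\Delta$ exceeds $2S_0/3>c$, and the new $V$ is at least $(2/3)^k$ times the old one.

For the partition into singletons we have
$$\Delta=-h\le(n+k)/2\le2n/3=S_1-S_0/3.$$
So after at most $k$ such operations we may assume that
$$\Delta\le S_1-S_0/3\le\big(1-\tfrac1{3k}\big)S_1.$$

Put $\nu_I=\min(\mu_I,2\Delta)$ and $\theta=\Delta/\sum\#I\,\nu_I$. Then $\frac1{2k}\le\theta\le1-\frac1{3k}$. Let $I_0$ be a block with the largest $\nu_I$. For $I\ne I_0$ choose integers $z_I$ with
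$$|z_I-\theta\nu_I|\le\nu_I/(4k^2),$$
and define $z_{I_0}$ by $\sum\#I\,z_I=\Delta$. Then $|z_{I_0}-\theta\nu_{I_0}|\le\nu_{I_0}/(4k)$, so $0<z_I<\mu_I$ for all $I$.

If $I_0$ is a singleton, $z_{I_0}$ is an integer. Otherwise we make it an integer by restricting the variable of a singleton block to one residue class modulo $\#I_0$. This leaves $\gg\prod_{I\ne I_0}\nu_I\ge V(\beta,\Delta)$ choices.

Assign the steps in $I$ to the bead $(-z_I,-1)$. Each of these beads leaves $\Omega$ at its first step. So we obtain a path of weight $h$, unless some $z_I-z_{I'}$ with $I\neq I'$ is a difference of two subset sums of $\lambda$. These exceptions are given by $O(1)$ nonconstant affine equations in the free variables, and they remove a proportion $O(1/c)$ of the choices. This proves (b).

Now let $f\ne f'$ be one of our pairs. By symmetry we assume that $\omega(f)\ge h$. Draw the $2k$ steps of $f$ and $f'$ as directed edges between sites.

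In each connected component of this graph, the steps of $f$ and those of $f'$ have the same total length, because the final configurations agree. So they have the same index set $I$. These sets form a partition $\pi$, and $\beta=\beta(f)$ refines $\pi$.

The first step of $f$ in a component goes from a site in $\Omega$ to a site outside $\Omega$. Hence the depth $z_I$ of the bead making this step satisfies $0\le z_I\le\mu_I$.

We claim that $\beta\ne\pi$. Otherwise $f$ moves a single bead in each component. The edges of $f'$ in that component have the same boundary as those of $f$, and they contain no directed cycle. So they form one directed chain starting at the position $-z_I$. All later vertices of this chain have position at least $-z_I+\mu_I$ and are initially empty. The edges must therefore occur along the chain in the order of their indices. This gives $f'=f$, a contradiction.

Thus $f$ moves two different beads in one component. Their depths differ by a nonzero number $\sum a_ie_i$ with $|a_i|\le2$, and hence by more than $c$. By 2(c), every bead moved by $f$ has depth at most $\Delta=\tau(\beta)-h$. So $\Delta>c$, and $z_I\le\min(\mu_I,\Delta)$ for all $I\in\pi$.

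Fix the abstract directed graph, with its edges labelled by the steps of $f$ and $f'$, and fix the sign $\sigma$ on each component. There are $O(1)$ possibilities, and each determines $\pi$ and $\beta$. The pair is then determined by $(z_I)_{I\in\pi}$, and the value of $\sum\#I\,z_I$ is prescribed by $h$.

Since $\beta$ strictly refines $\pi$, and all the factors in $V$ exceed $c$, the number of such pairs is at most
$$2^kV(\pi,\Delta)\le2^kV(\beta,\Delta)/c\ll p(h)/c.$$
For large $c$ this proves (a).

## 7

We give two examples in type $B$. For $\lambda=(2,4,6)$ put $t=q^{-2}$. Straightening $Y_1$ gives
$$\begin{aligned}t^8N_\lambda={}&(1-t^2)(1-t^4)(1-t^6)\big(t^8\gamma_2^3+(t^4+2t^6-2t^{10}-t^{12})\gamma_2\gamma_4\big)\\&+(1-t^4)(1-t^6)^4\gamma_6+t^6(1-t^3)^2(1-t^5)^2.\end{aligned}$$
This is a palindromic polynomial of degree $28$ in $t$. The coefficients of $t^0,\dots,t^{14}$ are
$$1,0,0,2,0,2,4,6,10,8,23,28,38,46,48.$$
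(Its value at $t=1$ is $384$, the centralizer order.) Hence:

**(a)** *The class $C_{(2,4,6)}$ of $B_{12}$ is positive.*

In $B_5$ and $B_6$ the admissible partitions give exactly the positive classes found in [L1, §4], where two entries lack a factor $\Phi_2$. Nevertheless, genericity cannot be omitted from 1(b).

**(b)** *The partition $\lambda=(1,1,1,1,1,5)$ is admissible, but the class $C_\lambda$ of $B_{10}$ is not positive.*

There are no breaks, so $\lambda$ is admissible. With $\psi=A_1^5\Omega$ we have
$$N_\lambda=([A_5^t,A_5]\psi,\psi)+(A_5^t\psi,A_5^t\psi).$$
By 2(a), $A_5^t\psi=q^{10}(1-q^{-6})^4(1+q^{-6})\Omega$. So the second term has coefficient $-6$ at $q^{14}$.

The coefficient of $E$ in $\psi$ is $\pm(\dim E)q^{\omega}$. Here $\omega=10$ for $(5;\emptyset)$, $\omega=5$ for $(4,1;\emptyset)$, $(4;1)$ and $(\emptyset;5)$, and $\omega\le2$ otherwise.

The commutator is diagonal. Its positive terms are the $q^{2x}$, where $x$ is the position of a bead which can move up by $5$. The equation $\omega+x=7$ holds only for $E=(5;\emptyset)$ and its two beads at position $-3$. So the coefficient of $q^{14}$ in $N_\lambda$ is at most $2-6$, which proves (b).

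## 8

We prove 1(d). Here $\delta=1$, $e_j=2j$ and $k\ge38$. By the symmetry of $N^w$, we need the signed number of pairs of assignments with the same final configuration and total loss $20k-50$. Only assignments with a nonzero term are considered.

Let $x_j$ be the starting position of step $j$. Then $d(f)=\sum d_j$, where $d_j=j(j-1)-x_j$. Let $M_j$ be $m_j$ minus the highest position of a bead after step $j$. We have
$$0=M_0\le M_1\le\dots\le M_k,\qquad d_j\ge M_{j-1}.$$
The number $M=M_k$ depends only on the final configuration.

Suppose that $M\ge11$, and let $j$ be the first index with $M_j\ge11$. Step $j$ does not move a highest bead. A highest bead has by then used steps of total length at least $m_{j-1}-10$, so $x_j\le10$. Hence
$$d(f)\ge j(j-1)-10+11(k-j)=11k-46+(j-6)^2>10k-25.$$

Suppose now that $M\le10$. Let $b$ be the bead which ends highest, let $z$ be its depth, and put $I=\{j: f(j)\ne b\}$. Then $M=z+\sum_{j\in I}2j$.

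A deepest moved bead, of depth $z'$ say, leaves an empty site. The sites of $\Omega$ have positions $\le0$, and all other sites have positions $\ge0$. So $n\ge(n-M)+z'$, that is, $z'\le M$. It follows that $d_j\le M$ for $j\notin I$, and $d_j\le j(j-1)+M$ for $j\in I$. If $M\le9$, this gives
$$d(f)\le9k+12<10k-25.$$

So only configurations with $M=10$ contribute. For these put $g(f)=10k-d(f)$. We need the pairs with $g(f)+g(f')=50$.

By 2(c), $g(f)$ equals $g_0(I)-\sum_{j\in I}z(f(j))$, diminished by $2\min I$ if $I$ has two elements assigned to different beads. The values of $g_0$ are:

| $I$ | $\{5\}$ | $\{1,4\}$ | $\{2,3\}$ | $\{4\}$ | $\{1,3\}$ | $\{1,2\}$ | $\{3\}$ | $\{2\}$ | $\{1\}$ | $\emptyset$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $z$ | 0 | 0 | 0 | 2 | 2 | 4 | 4 | 6 | 8 | 10 |
| $g_0$ | 30 | 26 | 26 | 22 | 22 | 20 | 16 | 12 | 10 | 0 |

If $z=0$, all beads other than $b$ have positive depth. Thus $g(f)\le24$ unless $I=\{5\}$. So one member of the pair has $I=\{5\}$, $f(5)=(-s,\sigma)$ and $g=30-s$, with $1\le s\le5$. The other member has $g=20+s$, and it must also move the bead $(-s,\sigma)$.

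Suppose that $s\ge3$. The other member then has $z=0$. It has $I=\{5\}$, since otherwise $g\le26-s-1\le22$. So the two members coincide and $s=5$. The two signs $\sigma$ together contribute $+2$.

Suppose that $s\le2$. All steps are even, so each bead keeps its sign and the parity of its position. In each of the four resulting classes of sites, the deepest moved bead leaves an empty site. Hence every assignment with this final configuration moves only the beads $(0,1)$ and $(-s,\sigma)$. Up to an overall sign, the sum of $\pm q^{g(f)}$ over these assignments is
$$\begin{array}{ll}q^{29}+2\sigma q^{24}&\text{if }s=1,\\ q^{28}-2q^{22}&\text{if }s=2,\ \sigma=-1,\\ q^{28}+2q^{22}-2q^{22}&\text{if }s=2,\ \sigma=1.\end{array}$$
In each line the first term comes from $I=\{5\}$, and the second from $I=\{1,4\}$ and $\{2,3\}$. The last term of the third line comes from $I=\{4\}$ and $\{1,3\}$, for which the two beads end in the opposite order.

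Among the squares of these expressions, only the second contains $q^{50}$, with coefficient $-4$. The total is $2-4=-2$, which proves 1(d).

## 9

Let $G$ be a split connected reductive group with Weyl group $W$ over a field with $q_0$ elements, and let $F$ be its Frobenius map. Let $w$ have minimal length in $C_\lambda$, and write $H^i=H^i_c(X_w,\bar{\mathbf Q}_l)$.

**(a)** *Assume that $k\ge3$ and $e_2<e_3<e_1+e_2+\delta$. Then there is a unipotent representation $\rho$ of $G^F$ such that each of $\rho$ and its dual occurs in $H^i$ both for an even $i$ and for an odd $i$.*

Let $R_y$ be the Deligne–Lusztig virtual character afforded by $X_y$, and put
$$R_E=\frac1{\#W}\sum_{y\in W}\operatorname{tr}(y,E)R_y.$$
The $R_E$ are real valued and orthonormal. For each unipotent $\rho$ define
$$\phi_\rho=\sum_E\langle\rho,R_E\rangle\operatorname{tr}(T_w,E_v)\in\mathbf Q[q].$$

By [DM, Ch. III] there is a root of unity $\xi_\rho$ such that, for all $s\ge1$,
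$$\sum_i(-1)^i\operatorname{tr}\big(F^s,\operatorname{Hom}_{G^F}(\rho,H^i)\big)=\xi_\rho^s\,\phi_\rho(q_0^s).$$
The coefficients of $\phi_\rho$ are therefore alternating sums of multiplicities of eigenvalues of $F$. Also, $\phi_\rho$ does not change when $\rho$ is replaced by its dual. So it suffices to find a $\phi_\rho$ with coefficients of both signs.

Suppose that there is none. Then for $|\zeta|=1$ we have
$$\sum_E\big|\operatorname{tr}(T_w,E_v)|_{q=\zeta}\big|^2=\sum_\rho|\phi_\rho(\zeta)|^2\le\sum_\rho\phi_\rho(1)^2=N^w(1).$$
By 2(b) this says that $\|\psi_\lambda(\zeta)\|^2\le N_\lambda(1)$. On the other hand, 2(a) gives
$$A_{e_3}^*A_{e_2}A_{e_1}\Omega=(\zeta^{e_3-e_2}-1)(1-\zeta^{e_2-e_3})\,L_{e_1+e_2-e_3,1}\Omega.$$
By our assumption on $\lambda$, and since $L_{0,1}\Omega=\delta\Omega$, this is nonzero whenever $\zeta^{e_3-e_2}\ne1$. That contradicts 4(a), and (a) is proved.

The hypothesis of (a) holds for $(2,4,6)$ in type $B_{12}$, and this class is positive by 7(a). For every $k\ge3$ and every $c$, there are also infinitely many $c$-generic partitions with $k$ even parts and $e_3<e_1+e_2$. For large $c$ their classes are positive by 1(b), in type $B$ and, when $k$ is even, in type $D$. This proves 1(e).
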